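\documentclass[a4paper,12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{chngcntr}
\usepackage[hidelinks]{hyperref}

\setkomafont{disposition}{\normalfont\bfseries}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deph}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lcomet}{\mathsf{L\mbox{-}COMet}}

\title{The algebras of the ordered Kantorovich monad: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
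Fritz and Perrone characterized the algebras of the Kantorovich monad on L-ordered complete metric spaces as the closed convex subsets of ordered Banach spaces. We give a short proof of this theorem.

A single telescoping sum shows that, on any algebra, the distance between the barycenters of two measures is a homogeneous function of their difference. The same sum works for the L-distance. The first function is the norm of the required Banach space, and the second cuts out its positive cone. The unordered theorem is obtained along the way, and is not assumed.

We also show that the positive cone cannot always be taken to be pointed, and that our construction gives a pointed cone whenever one is possible.
\end{abstract}

\tableofcontents

\section{Introduction}

An algebra of a probability monad is a space in which every probability measure has been assigned a barycenter in a coherent way. The basic question about such algebras is whether they are convex sets in the usual sense. For compact ordered spaces, Keimel~\cite{keimel} showed that they are. For the Kantorovich monad on complete metric spaces~\cite{breugel,fp19}, Fritz and Perrone identified the algebras with the closed convex subsets of Banach spaces~\cite[Section~5]{fp19}. They then lifted this monad to \emph{L-ordered} spaces, by means of the stochastic order, and proved that its algebras are the closed convex subsets of \emph{ordered} Banach spaces~\cite[Theorems~6.1.7 and~6.1.9]{fp20}. This last result is our subject.

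The only proof known to us, that of~\cite{fp20}, builds the ambient space in stages:
\begin{enumerate}
 \item The algebra is shown to be a cancellative convex space, and is embedded in a vector space by Stone's theorem~\cite{stone}. A parallelogram argument then shows that the metric comes from a norm. This part goes back to Capraro and Fritz~\cite{cf}; Thuan~\cite{thuan} gives a variant.
 \item The order is extended to a cone, using a cancellation law for ordered barycentric algebras from~\cite{keimel}.
 \item A second parallelogram argument~\cite[Lemma~6.1.8]{fp20}, for an asymmetric distance $d_L$, is used to show that closing this cone adds no relations between points of the algebra.
\end{enumerate}
Here all three stages are replaced by one identity. If $e:PA\to A$ is an algebra and $\rho$ is either the metric or $d_L$, then
\begin{equation}\label{key}
 p-q=\lambda\,(p'-q') \quad\Longrightarrow\quad \rho\big(e(p),e(q)\big)=\lambda\,\rho\big(e(p'),e(q')\big)
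\end{equation}
for all $\lambda>0$ and all $p,q,p',q'\in PA$. Signed measures already form a vector space, so~\eqref{key} lets us write down the norm and the cone directly, and the cone is closed by its definition. No embedding or cancellation theorem is invoked. Beyond the definitions, we need only the density of finitely supported measures and elementary properties of the Bochner integral.

The ingredients have a history. The distance $d_L$, and the idea of using it to control the cone, are from~\cite{fp20}. For the metric, \eqref{key} is a form of the translation invariance in~\cite[Lemma~8]{cf} and~\cite[Proposition~3.2]{thuan}. Witzgall~\cite{witzgall} proved a related result for asymmetric distances on a vector space, and Rieffel~\cite[Section~9]{rieffel} one for metrics on a convex set. Chaining many small steps and passing to a limit is the classical way to prove cancellation laws; see R{\aa}dstr\"om~\cite{radstrom}, Neumann~\cite{neumann}, and Dubra, Maccheroni and Ok~\cite{dmo}. Cones of differences of probability measures are used in~\cite{dmo} and by Ok and Weaver~\cite{okweaver}. Our contribution is to run the chain on the measures themselves, before any embedding is available, so that one estimate gives the linear structure, the norm and the order together.

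\paragraph{Summary.}
In Section~\ref{secprelim} we recall the definitions.

In Section~\ref{secalg} we prove the characterization (Theorem~\ref{main}). The easy direction is in~\ref{sseceasy}. The identity~\eqref{key} and the embedding are in~\ref{ssechard}. In~\ref{ssecpointed} we determine when the cone can be pointed.

The statement of the theorem presupposes that the ordered monad exists. Appendix~\ref{appmonad} proves this, so that no result of~\cite{fp20} is used anywhere.

\section{Preliminaries}\label{secprelim}

\subsection{The ordered Kantorovich monad}

A map is \emph{short} if it is $1$-Lipschitz. For a complete metric space $X$, let $PX$ be the set of Radon probability measures on $X$ with finite first moment. It is a complete metric space under
\[
 d(p,q):=\inf_\pi\int d(x,y)\,d\pi(x,y),
\]
where $\pi$ ranges over the couplings of $p$ and $q$. Together with pushforward, the Dirac map $\delta:X\to PX$ and the averaging map $E:PPX\to PX$, this is the \emph{Kantorovich monad} on complete metric spaces and short maps~\cite{fp19}. The finitely supported measures are dense in $PX$; this is~\cite[Theorem~6.18]{villani}, applied to the support of a given measure, which is separable.

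\begin{deph}[\cite{fp20}]
 Let $X$ be a metric space with a partial order. Its \emph{L-distance} is
 \begin{equation}\label{dL}
  d_L(x,y):=\sup\,\{f(x)-f(y) \mid f:X\to\R \text{ short and monotone}\}.
 \end{equation}
 The space is \emph{L-ordered} if $x\le y$ is equivalent to $d_L(x,y)=0$. The category $\lcomet$ consists of the complete L-ordered spaces and the short monotone maps.
\end{deph}

Dropping the word ``monotone'' in~\eqref{dL} gives $d(x,y)$. It is immediate that each $\rho\in\{d,d_L\}$ satisfies the triangle inequality and $0\le\rho\le d$. Hence
\[
 |\rho(x,y)-\rho(x',y')|\le d(x,x')+d(y,y'),
\]
so $\rho$ is continuous. In particular, the order of an L-ordered space is closed.

The \emph{stochastic order} on $PX$ declares $p\le q$ if some coupling of $p$ and $q$ is concentrated on $\{(x,y)\mid x\le y\}$. With this order, $P$ is a monad on $\lcomet$ (Corollary~\ref{monad}). A \emph{$P$-algebra} is an object $A\in\lcomet$ with a short monotone map $e:PA\to A$ such that
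\[
 e\circ\delta=\id \qquad\text{and}\qquad e\circ E=e\circ Pe .
\]
A morphism $(A,e)\to(A',e')$ is a short monotone map $f$ with $f\circ e=e'\circ Pf$.

\subsection{Ordered Banach spaces}

\begin{deph}
 An \emph{ordered Banach space} is a real Banach space $B$ together with a closed convex cone $B^+$. We write $x\le y$ for $y-x\in B^+$.
\end{deph}

As in~\cite[Definition~6.1.2]{fp20}, the cone is not required to be \emph{pointed}, which would mean $B^+\cap -B^+=\{0\}$. We will see in~\ref{ssecpointed} that it must not be. Since objects of $\lcomet$ are partially ordered, we consider only those subsets of $B$ on which $\le$ is antisymmetric. For a pointed cone, these are all subsets.

\section{Algebras of the ordered Kantorovich monad}\label{secalg}

\subsection{Convex subsets are algebras}\label{sseceasy}

Let $\mathsf{C}$ be the following category:
\begin{itemize}
 \item Its objects are the closed convex subsets of ordered Banach spaces on which the induced order is antisymmetric;
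 \item Its morphisms are the short, monotone, affine maps.
\end{itemize}
For $A\in\mathsf{C}$ and $p\in PA$, write $\beta(p):=\int a\,dp(a)$. This Bochner integral exists because $p$ has separable support and finite first moment, and it lies in $A$ because $A$ is closed and convex. The theorem to be proved is the following.

\begin{thm}[Fritz--Perrone]\label{main}
 The assignment $A\mapsto(A,\beta)$ is an equivalence between $\mathsf{C}$ and the category of $P$-algebras in $\lcomet$.
\end{thm}

We first check that it is a fully faithful functor.

\begin{prop}\label{easy}
 For $A\in\mathsf{C}$, the pair $(A,\beta)$ is a $P$-algebra. A short monotone map between two such algebras is an algebra morphism if and only if it is affine.
\end{prop}

\begin{proof}
 The space $A\subseteq B$ is complete. For $y\in A$, the function $f(z):=\dist(y-z,B^+)$ is short, and it is monotone since $B^++B^+\subseteq B^+$. It vanishes at $y$ and is positive at every $x\nleq y$. Hence $A$ is L-ordered.

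 For any coupling $\pi$ of $p$ and $q$, we have
 \[
  \beta(q)-\beta(p)=\int(b-a)\,d\pi(a,b).
 \]
 Taking norms shows that $\beta$ is short. If $\pi$ witnesses $p\le q$, then the integral lies in $B^+$, so $\beta$ is monotone.

 Clearly $\beta\circ\delta=\id$. The short maps $\beta\circ E$ and $\beta\circ P\beta$ both send $\sum_k\lambda_k\delta_{p_k}$ to $\sum_k\lambda_k\beta(p_k)$, so they are equal by density. Likewise, for a short map $h$, the equation $h\circ\beta=\beta\circ Ph$ holds if and only if it holds on finitely supported measures, where it says that $h$ is affine.
\end{proof}

\subsection{Algebras are convex subsets}\label{ssechard}

It remains to embed an arbitrary algebra. All the work is in the next lemma.

\begin{lemma}\label{chain}
 Let $(A,e)$ be a $P$-algebra and $\rho\in\{d,d_L\}$. Suppose that $p,q,p',q'\in PA$ and $\lambda>0$ satisfy $p-q=\lambda(p'-q')$ as signed measures. Then
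 \[
  \rho\big(e(p),e(q)\big)=\lambda\,\rho\big(e(p'),e(q')\big).
 \]
\end{lemma}

The idea is to travel from $q$ to $p$ in many small steps, each of which trades a little of $q'$ for the same amount of $p'$.

\begin{proof}
 We begin with the cost of one step. For $r\in PA$ and $\e\in(0,1)$, put
 \[
  g(a):=e\big(\e\delta_a+(1-\e)r\big).
 \]
 The coupling which moves mass $\e$ from $a$ to $b$ and leaves the rest in place shows that $g$ is monotone and $\e$-Lipschitz. So $\e^{-1}f\circ g$ is short whenever $f:A\to\R$ is short, and monotone whenever $f$ is monotone. Therefore $\rho(g(a),g(b))\le\e\,\rho(a,b)$.

 For $s\in PA$, the elements $\e\delta_s+(1-\e)\delta_r$ and $\e\delta_{\delta_{e(s)}}+(1-\e)\delta_r$ of $PPA$ have the same image under $Pe$, and thus under $e\circ E$. This says that $e(\e s+(1-\e)r)=g(e(s))$. Hence
 \begin{equation}\label{step}
  \rho\Big(e\big(\e p'+(1-\e)r\big),\,e\big(\e q'+(1-\e)r\big)\Big)\le\e\,\rho\big(e(p'),e(q')\big).
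 \end{equation}

 Now let $n\ge1$, and for $0\le k\le n$ set
 \[
  \e:=\frac{\lambda}{n+\lambda},\qquad r_k:=\frac kn\,p+\Big(1-\frac kn\Big)q,\qquad a_k:=e\big(\e q'+(1-\e)r_k\big).
 \]
 By hypothesis, $(1-\e)(r_{k+1}-r_k)=\e(p'-q')$, and so $a_{k+1}=e(\e p'+(1-\e)r_k)$. Applying~\eqref{step} with $r=r_k$ and summing gives
 \[
  \rho(a_n,a_0)\le\sum_{k=0}^{n-1}\rho(a_{k+1},a_k)\le n\e\,\rho\big(e(p'),e(q')\big)\le\lambda\,\rho\big(e(p'),e(q')\big).
 \]
 Since $e$ is short, $d(a_n,e(p))\le\e\,d(q',p)$ and $d(a_0,e(q))\le\e\,d(q',q)$. Letting $n\to\infty$ proves the inequality ``$\le$''. The reverse inequality is the same statement applied to $p'-q'=\lambda^{-1}(p-q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
 By Proposition~\ref{easy}, it suffices to show that every algebra $(A,e)$ is isomorphic to one coming from $\mathsf{C}$. The empty algebra is a subset of the zero space, so we may fix a point $o\in A$.

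 Let $V$ be the vector space of finitely supported signed measures on $A$ of total mass zero. Any two $u,v\in V$ can be written as
 \begin{equation}\label{common}
  u=t(p-q),\qquad v=t(q-r)
 \end{equation}
 with $t>0$ and finitely supported $p,q,r\in PA$. Indeed, take $tq:=\delta_o+u^-+v^+$, where $u^-$ and $v^+$ are the negative part of $u$ and the positive part of $v$, and solve for $p$ and $r$. By Lemma~\ref{chain}, the formulas
 \[
  \|t(p-q)\|:=t\,d\big(e(p),e(q)\big),\qquad N\big(t(p-q)\big):=t\,d_L\big(e(p),e(q)\big)
 \]
 define functions on $V$. Both are positively homogeneous, and both are subadditive by~\eqref{common} and the triangle inequality. As $d$ is symmetric, $\|\cdot\|$ is a seminorm. Moreover $0\le N\le\|\cdot\|$, so that $|N(u)-N(v)|\le\|u-v\|$.

 Let $B$ be the Banach space obtained from $V$ by dividing out the vectors of seminorm zero and completing. Then $N$ induces a continuous nonnegative sublinear function on $B$, and so
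 \[
  B^+:=\{v\in B\mid N(-v)=0\}
 \]
 is a closed convex cone. Define $j:A\to B$ by $j(a):=\delta_a-\delta_o$. Since $e\circ\delta=\id$,
 \[
  \|j(a)-j(b)\|=d(a,b),\qquad N\big(j(a)-j(b)\big)=d_L(a,b).
 \]
 Thus $j$ is isometric. Since $A$ is L-ordered, $j(a)\le j(b)$ holds if and only if $a\le b$. For $p=\sum_k\lambda_k\delta_{a_k}$ in $PA$, we have
 \[
  \Big\|j(e(p))-\sum_k\lambda_k\,j(a_k)\Big\|=\|\delta_{e(p)}-p\|=d\big(e(p),e(p)\big)=0 .
 \]
 So $j(A)$ is convex, and it is closed because $A$ is complete. Hence $j(A)\in\mathsf{C}$. The last display also says that $j\circ e=\beta\circ Pj$ on finitely supported measures, and therefore everywhere by density. This makes $j:A\to j(A)$ an isomorphism of algebras.
\end{proof}

\begin{remark}
 For the discrete order we have $d_L=d$ and $B^+=\{0\}$. The proof then gives the unordered characterization of~\cite[Section~5]{fp19}.
\end{remark}

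\begin{remark}
 The description of lax morphisms in~\cite[Theorem~6.4.2]{fp20} follows as well. A short monotone map $h$ between objects of $\mathsf{C}$ is \emph{lax} if $\beta\circ Ph\le h\circ\beta$ pointwise. The order being closed, it suffices to test this on finitely supported measures. There it is the finite Jensen inequality, which is equivalent to concavity by induction on the number of points. In the same way, the oplax morphisms are the convex ones.
\end{remark}

\subsection{Pointedness of the cone}\label{ssecpointed}

The proof of~\cite[Theorem~6.1.7]{fp20} speaks of a partial order on the ambient Banach space, but checks this order only on the algebra. One may therefore ask whether Theorem~\ref{main} holds with pointed cones. It does not, even for compact algebras.

\begin{eg}
 In the space $c_0$ of null sequences $(x_0,x_1,\dots)$, consider
 \begin{align*}
  C&:=\{x \mid |x_n-2x_{n+1}|\le x_0\text{ for all }n\ge1\},\\
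  A&:=\{x \mid |x_n|\le3^{-n}\text{ for all }n\ge0\}.
 \end{align*}
 Then $C$ is a closed convex cone, and $C\cap-C$ is the line through $u:=(0,2^{-1},2^{-2},\dots)$. This line meets $A-A=2A$ only in $0$. So $C$ induces a partial order on the compact convex set $A$, which is a $P$-algebra by Proposition~\ref{easy}.

 Let $i:A\to B'$ be any affine, isometric, monotone map into an ordered Banach space, translated so that $i(0)=0$. As $A$ is convex and symmetric, $i$ extends to a linear isometry $I$ on $\bigcup_{t>0}tA$, and then on its closure $c_0$. The vectors
 \[
  u_k^\pm:=(2^{-k},\pm2^{-1},\dots,\pm2^{-k},0,0,\dots)
 \]
 are positive multiples of elements of $A\cap C$, so $Iu_k^\pm\in(B')^+$. They converge to $\pm u$. Hence $(B')^+$ contains both $Iu\neq0$ and $-Iu$.
\end{eg}

On the other hand, our construction loses nothing in this respect.

\begin{prop}
 Suppose that a nonempty algebra $(A,e)$ is isomorphic to a closed convex subset of an ordered Banach space $B'$ with pointed cone. Then the cone $B^+$ built in~\ref{ssechard} is pointed.
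\end{prop}

\begin{proof}
 Let $i:A\to B'$ be the embedding, and define the linear map $I:V\to B'$ by $Iv:=\int i\,dv$. For $v=t(p-q)$ we have $Iv=t\big(i(e(p))-i(e(q))\big)$, so $\|Iv\|=\|v\|$. The function $f(z):=\dist\big(i(e(p))-i(z),(B')^+\big)$ is short and monotone on $A$, and vanishes at $e(p)$. Therefore
 \[
  \dist\big(Iv,(B')^+\big)=t\,f(e(q))\le t\,d_L\big(e(q),e(p)\big)=N(-v).
 \]
 By continuity, $I$ induces a linear isometry $B\to B'$ which maps $B^+$ into $(B')^+$. So $B^+$ contains no line.
\end{proof}

\appendix
\counterwithin{thm}{section}

\section{Existence of the ordered monad}\label{appmonad}

We use the following classical result, due to Strassen~\cite[Theorem~11]{strassen} for Polish spaces and to Kellerer~\cite[Proposition~3.12]{kellerer} in general.

\begin{thm}\label{strassen}
 Let $p$ and $q$ be Radon probability measures on a metric space with a closed partial order. They have a coupling concentrated on $\{(x,y)\mid x\le y\}$ if and only if $p(C)\le q(C)$ for all closed upper sets $C$.
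\end{thm}

It gives a quick proof of the duality theorem~\cite[Theorem~4.2.1]{fp20}.

\begin{prop}\label{dual}
 For $X\in\lcomet$ and $p,q\in PX$, the relation $p\le q$ is equivalent to $\int f\,dp\le\int f\,dq$ for all short monotone $f:X\to\R$.
\end{prop}

\begin{proof}
 If $p\le q$, integrate $f(y)-f(x)$ against a coupling which witnesses this.

 Conversely, let $C$ be a closed upper set and $K\subseteq C$ nonempty and compact. The function $g(x):=\min_{k\in K}d_L(k,x)$ is short and order-reversing by the triangle inequality, and it vanishes on $K$. If $g(x)=0$, then $k\le x$ for some $k\in K$, so $x\in C$. The functions $f_n:=\max(1-ng,0)$ are thus positive multiples of short monotone functions, and
 \[
  p(K)\le\int f_n\,dp\le\int f_n\,dq\;\longrightarrow\;q(\{g=0\})\le q(C).
 \]
 Inner regularity gives $p(C)\le q(C)$, and Theorem~\ref{strassen} applies.
\end{proof}

The remaining verifications follow~\cite{fp20}.

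\begin{cor}\label{monad}
 The Kantorovich monad lifts to $\lcomet$.
\end{cor}

\begin{proof}
 Throughout, $f$ ranges over short monotone real functions. By Proposition~\ref{dual}, the stochastic order is a preorder determined by the short monotone functions $\hat f(p):=\int f\,dp$. So $PX$ is L-ordered once we know antisymmetry.

 Suppose that $p\le q\le p$, and let $\pi$ witness $p\le q$. The continuous function $f(y)-f(x)$ is nonnegative on the support of $\pi$ and has integral zero, so it vanishes there. As $X$ is L-ordered, the support of $\pi$ lies in the diagonal, and $p=q$.

 Finally, for a short monotone map $h$, we have
 \[
  \hat f\circ Ph=\widehat{f\circ h},\qquad \hat f\circ\delta=f,\qquad \hat f(E\mu)=\int\hat f\,d\mu .
 \]
 The right-hand sides are monotone, so $Ph$, $\delta$ and $E$ are monotone by Proposition~\ref{dual}. The monad laws are those of the unordered monad.
\end{proof}

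\end{document}
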